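\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\uA}{\underline A}
\newcommand{\RX}{\R\langle\underline X\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}
\title[The tracial moment problem via Christoffel numbers]
{The truncated tracial moment problem\\ via Christoffel numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

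\begin{abstract}
Burgdorf and Klep proved that a tracial sequence whose moment matrix is
positive semidefinite, and either of finite rank or flat, is a convex
combination of tracial moments of real symmetric matrices. We give a short
proof that needs no structure theory of algebras. The representation is read
off from the eigenspaces of a single positive definite matrix, and its weights
are given by the formula for the weights in Gaussian quadrature. Flat
extensions are constructed in all degrees at once, without any positivity
assumption.
\end{abstract}

\maketitle

\section{Introduction}

The moment problem asks which linear functionals on polynomials are given by
integration against a positive measure. Its oldest finite instance is Gaussian
quadrature. There the nodes are the eigenvalues of a symmetric matrix, and the
weight of a node $x$ is the \emph{Christoffel number} $1/\sum_r e_r(x)^2$,
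where the $e_r$ are orthonormal polynomials \cite[\S3.4]{Sze}. In several
variables, finitely atomic measures are described by the finite rank and flat
extension theorems of Curto and Fialkow \cite{CF}; see \cite{Lau,LM} for
algebraic proofs.

In their study of trace-positive polynomials, Burgdorf and Klep \cite{BK}
carried these two theorems over to non-commuting variables, with normalized
traces of matrices taking the place of point evaluations. Their proof has two
parts. For a moment matrix of finite rank, they show that its kernel is an
ideal and decompose the resulting algebra, by the theorems of Artin--Wedderburn
and Frobenius, into matrix algebras over $\R$, $\C$ and $\HH$. They then
determine the tracial states on each of these and pass back to real matrices.
A flat moment matrix is extended one degree at a time, and cyclic invariance
of the new entries is checked case by case. Later accounts
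\cite{BCKP,BKP,GdLL} streamline the use of the Gelfand--Naimark--Segal (GNS)
construction, but all the proofs known to us obtain the representation from
the Artin--Wedderburn decomposition.

Our aim is to show that this decomposition is unnecessary, because
Christoffel's formula remains true. If $L$ is the functional to be
represented, $\uA$ is its GNS tuple, and $e_1,\dots,e_t$ are orthonormal
polynomials spanning the GNS space, then
\[
L(p)=\tr\big(K(\uA)^{-1}p(\uA)\big),\qquad K=\sum_{r=1}^t e_re_r^*.
\]
The matrix $K(\uA)$ is positive definite and commutes with $\uA$, so
diagonalizing it gives the representation. Beyond elementary linear algebra,
the proof uses only the spectral theorem for this one matrix.

The ingredients have a history. The element $K$ is the Casimir element of a
symmetric algebra, which goes back to Higman \cite{Hig}. It is classical that
it is central, represents the regular character, and is positive definite in
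the presence of a positive involution; see \cite[\S\S2.3, 3.1, 4.3]{Lor}.
It is also the diagonal of the non-commutative Christoffel--Darboux kernel
studied in \cite{BMV}. Extending flat data by multiplication operators is
standard \cite{LM,MS}, and is done for cyclically invariant data in
\cite{BCKP,Rus}. We verify cyclic invariance by trading left for right
multiplication, a device familiar from synchronous correlations \cite{PSSTW}.
What we have not found in the literature is the use of $K$ to solve the
tracial moment problem. None of the cited results is assumed below.

Section~\ref{sec:basic} sets up the notation. Section~\ref{sec:main} proves
the finite rank theorem (Theorem~\ref{thm:finite}), the flat extension theorem
(Theorem~\ref{thm:flat}), and the resulting characterizations of moment
sequences. These are Theorems 3.14 and 3.18 and Corollaries 3.15 and
3.19--3.21 of \cite{BK}, in the numbering of the arXiv version.
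Section~\ref{sec:ex} works out two examples. The duality theory of
\cite[\S4]{BK} is independent of these results and is not discussed.

\section{Basic notions}\label{sec:basic}

We write $\RX$ for the algebra of real polynomials in the non-commuting
variables $X_1,\dots,X_n$, and $\RX_{\le k}$ for the subspace of polynomials
of degree at most $k$. The linear involution $*$ reverses words. For a
$t\times t$ matrix, $\tr$ is the usual trace and $\Tr=\frac1t\tr$. Degree
bounds may be infinite, so that full and truncated sequences can be treated
together.

\begin{dfn}
A \emph{tracial sequence of order $d\le\infty$} is a family of real numbers
$y_w$, indexed by the words of degree at most $d$, such that
\[
y_1=1,\qquad y_{w^*}=y_w,\qquad y_{uv}=y_{vu}.
\]
It is a \emph{tracial moment sequence} if there are finitely many $n$-tuples
$\uA^{(j)}$ of real symmetric $t_j\times t_j$ matrices and $\lambda_j\ge0$
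with $\sum_j\lambda_j=1$ such that
\begin{equation}\label{eq:rep}
y_w=\sum_j\lambda_j\Tr w(\uA^{(j)})\qquad(\deg w\le d).
\end{equation}
\end{dfn}

Requiring all $t_j$ to be equal gives the same notion, since $\Tr$ does not
change when a tuple is replaced by a direct sum of copies of itself.

Let $y$ have order $2k$, where $1\le k\le\infty$, and let $L$ be the linear
functional on $\RX_{\le2k}$ with $L(w)=y_w$. The \emph{moment matrix}
$M_k(y)=(y_{u^*v})_{\deg u,\deg v\le k}$ is the Gram matrix of the symmetric
bilinear form
\[
\ip pq=L(q^*p)
\]
on $\RX_{\le k}$. We put $M(y)=M_\infty(y)$; its rank is the supremum of the
ranks of the finite $M_k(y)$. Let $E$ be the quotient of $\RX_{\le k}$ by the
radical of the form, and let $[p]\in E$ be the class of $p$. Then
$\dim E=\rank M_k(y)$, and the induced form on $E$ is nondegenerate. It is an
inner product exactly when $M_k(y)\succeq0$.

\begin{dfn}
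A tracial sequence $y$ of order $2k$ is \emph{flat} if $k<\infty$ and
$\rank M_k(y)=\rank M_{k-1}(y)$, or if $k=\infty$ and $\rank M(y)<\infty$.
\end{dfn}

The dimension of the span of a family of vectors is at least the rank of its
Gram matrix. Hence
\begin{equation}\label{eq:span}
\rank M_\ell(y)=\dim E<\infty
\quad\Longrightarrow\quad
E=\{[p]\mid\deg p\le\ell\}.
\end{equation}
In particular, if $y$ is flat, then every element of $E$ is the class of a
polynomial of degree $<k$.

\section{The tracial moment problem for flat sequences}\label{sec:main}

We first let the variables act on $E$ from both sides. The left action yields
the matrices in \eqref{eq:rep}. The right action is needed only for
Theorem~\ref{thm:flat}.

\begin{lemma}\label{lem:ops}
Let $y$ be a flat tracial sequence of order $2k$, $1\le k\le\infty$. The rules
\[
A_i[p]=[X_ip],\qquad B_i[p]=[pX_i]\qquad(\deg p<k)
\]
define self-adjoint operators on $E$ with $A_iB_j=B_jA_i$ for all $i,j$.
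Moreover, $\uA=(A_1,\dots,A_n)$ satisfies
\begin{equation}\label{eq:gns}
L(p)=\ip{p(\uA)[1]}{[1]}\qquad(\deg p\le2k).
\end{equation}
\end{lemma}

\begin{proof}
For $p,q$ of degree $<k$ we have
\begin{align*}
\ip{X_ip}{q}&=L(q^*X_ip)=\ip{p}{X_iq},\\
\ip{pX_i}{q}&=L(q^*pX_i)=L(X_iq^*p)=\ip{p}{qX_i},\\
\ip{X_ip}{qX_j}&=L(X_jq^*X_ip)=L(q^*X_ipX_j)=\ip{pX_j}{X_iq}.
\end{align*}
The classes $[q]$ exhaust $E$. So by the first two lines, $[p]=0$ implies
$[X_ip]=[pX_i]=0$. Thus $A_i$ and $B_i$ are well defined on $E$, and the same
two lines say that they are self-adjoint. The third line then reads
$\ip{B_jA_i[p]}{[q]}=\ip{A_iB_j[p]}{[q]}$, whence $A_iB_j=B_jA_i$.

Clearly $v(\uA)[1]=[v]$ for words $v$ of degree $\le k$. A word of degree
$\le2k$ has the form $u^*v$ with $\deg u,\deg v\le k$, and
$\ip{(u^*v)(\uA)[1]}{[1]}=\ip{[v]}{[u]}=L(u^*v)$. This proves \eqref{eq:gns}.
\end{proof}

We can now prove the finite rank theorem.

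\begin{thm}\label{thm:finite}
Let $y$ be a tracial sequence of infinite order such that $M(y)$ is positive
semidefinite and of finite rank $t$. Then $y$ has a representation
\eqref{eq:rep} with $\sum_jt_j=t$. In particular, all matrices in it have size
at most $t$.
\end{thm}

\begin{proof}
Here $E$ is a Euclidean space of dimension $t$, and $p(\uA)[q]=[pq]$ for all
$p,q\in\RX$. Extend the unit vector $[1]$ to an orthonormal basis
$[e_1],\dots,[e_t]$ with $e_1=1$, and set
\[
K=\sum_{r=1}^te_re_r^*,\qquad
Z=K(\uA)=I+\sum_{r=2}^te_r(\uA)e_r(\uA)^*.
\]
The operator $Z$ is self-adjoint and positive definite. Computing traces in
this basis gives
\begin{equation}\label{eq:trace}
\tr p(\uA)=\sum_rL(e_r^*pe_r)=L(Kp)\qquad(p\in\RX).
\end{equation}
It follows that $Z$ commutes with every $A_i$. Indeed, for all $p,q\in\RX$,
\begin{align*}
\ip{ZA_i[p]}{[q]}&=L(KX_ipq^*)=\tr\big((X_ipq^*)(\uA)\big),\\
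\ip{A_iZ[p]}{[q]}&=L(Kpq^*X_i)=\tr\big((pq^*X_i)(\uA)\big),
\end{align*}
and the two traces are equal.

Let $E_1,\dots,E_N$ be the eigenspaces of $Z$, with eigenvalues $\kappa_j>0$
and dimensions $t_j$, so that $\sum_jt_j=t$. Each $E_j$ is invariant under
$\uA$. In an orthonormal basis of $E_j$, the restriction of $\uA$ is a tuple
$\uA^{(j)}$ of real symmetric matrices. Choose a real univariate polynomial
$g$ with $g(\kappa_j)=1/\kappa_j$ for all $j$. Then $g(Z)=Z^{-1}$, so $p$ and
$Kg(K)p$ take the same value at $\uA$. By \eqref{eq:gns} and
\eqref{eq:trace},
\begin{equation}\label{eq:chr}
L(p)=L\big(Kg(K)p\big)=\tr\big(Z^{-1}p(\uA)\big)
=\sum_{j=1}^N\frac{t_j}{\kappa_j}\Tr p(\uA^{(j)}).
\end{equation}
This is \eqref{eq:rep} with $\lambda_j=t_j/\kappa_j$. Taking $p=1$ shows
$\sum_j\lambda_j=1$.
\end{proof}

Next comes the flat extension theorem, in which $M_k(y)$ may be indefinite.
The statement in \cite{BK} is the case $m=k+1$.

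\begin{thm}\label{thm:flat}
Let $y$ be a flat tracial sequence of finite order $2k$, let
$t=\rank M_k(y)$, and let $k<m\le\infty$. Then $y$ has exactly one extension
to a tracial sequence $\tilde y$ of order $2m$ with $\rank M_m(\tilde y)=t$.
If $M_k(y)\succeq0$, then $M_m(\tilde y)\succeq0$.
\end{thm}

\begin{proof}
Put $\xi=[1]$ and $\tilde y_w=\ip{w(\uA)\xi}{\xi}$ for every word $w$. By
\eqref{eq:gns} this extends $y$, and $\tilde y_{w^*}=\tilde y_w$ because the
$A_i$ are self-adjoint. Since $A_i\xi=[X_i]=B_i\xi$, and $B_i$ is self-adjoint
and commutes with $w(\uA)$,
\[
\tilde y_{wX_i}=\ip{w(\uA)B_i\xi}{\xi}=\ip{w(\uA)\xi}{B_i\xi}
=\ip{w(\uA)\xi}{A_i\xi}=\tilde y_{X_iw}.
\]
Moving one letter at a time, we see that $\tilde y$ is tracial. The matrix
$M_m(\tilde y)$ is the Gram matrix of the vectors $w(\uA)\xi\in E$,
$\deg w\le m$, and it contains $M_k(y)$. So its rank is $t$, and it is
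positive semidefinite if $M_k(y)$ is.

For uniqueness, let $y'$ be any tracial extension of order $2m$ and rank $t$.
It is flat, as $M_{k-1}(y)$ already has rank $t$. We mark the objects attached
to $y'$ with a prime. By \eqref{eq:span}, the classes of polynomials of degree
$<k$ exhaust both $E$ and $E'$. The two forms are nondegenerate, and they
agree on $\RX_{\le k}$. Therefore $[p]\mapsto[p]'$, $\deg p\le k$, is a
well-defined isometry of $E$ onto $E'$. It sends $[1]$ to $[1]'$, and it
intertwines $A_i$ with $A_i'$, since both multiply polynomials of degree $<k$
by $X_i$. Now \eqref{eq:gns} for $y'$ gives $y'_w=\tilde y_w$ for
$\deg w\le2m$.
\end{proof}

\begin{cor}\label{cor:flat}
A flat tracial sequence $y$ of finite order $2k$ with $M_k(y)\succeq0$ has a
representation \eqref{eq:rep} with $\sum_jt_j=\rank M_k(y)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:flat} with $m=\infty$, and then
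Theorem~\ref{thm:finite}.
\end{proof}

The remaining two corollaries characterize tracial moment sequences of
infinite and of finite order.

\begin{cor}\label{cor:full}
For a tracial sequence $y$ of infinite order, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $y$ is a tracial moment sequence;
\item $M(y)\succeq0$ and $\rank M(y)<\infty$;
\item $M(y)\succeq0$ and $\rank M_{k+1}(y)=\rank M_k(y)$ for all large $k$;
\item $M_\ell(y)\succeq0$ and $\rank M_\ell(y)=\rank M(y)$ for some
$\ell<\infty$.
\end{enumerate}
In this case matrices of size at most $\rank M(y)$ suffice in \eqref{eq:rep}.
\end{cor}

\begin{proof}
If \eqref{eq:rep} holds, then $M(y)$ is the Gram matrix of the vectors
$\big(\sqrt{\lambda_j/t_j}\,w(\uA^{(j)})\big)_j$ in
$\bigoplus_j\R^{t_j\times t_j}$ with its standard inner product. Hence (i)
implies (ii). As $\rank M_k(y)$ increases to $\rank M(y)$, (ii) implies (iii)
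and (iii) implies (iv). Under (iv), the form on $E$ is positive definite by
\eqref{eq:span}, so Theorem~\ref{thm:finite} gives (i) and the bound on the
sizes.
\end{proof}

\begin{cor}\label{cor:trunc}
A tracial sequence of finite order $d$ is a tracial moment sequence if and
only if it extends to a flat tracial sequence $\tilde y$ of some finite order
$2k\ge d$ with $M_k(\tilde y)\succeq0$.
\end{cor}

\begin{proof}
Sufficiency is Corollary~\ref{cor:flat}. Conversely, the right-hand side of
\eqref{eq:rep} defines a tracial moment sequence of infinite order. By
Corollary~\ref{cor:full}(iii), its truncation to order $2k$ has the required
properties for large $k$.
\end{proof}

\section{Explicit representations}\label{sec:ex}

By the uniqueness argument in Theorem~\ref{thm:flat}, extending a flat
sequence changes neither $E$ nor $\uA$. So for $M_k(y)\succeq0$ the
representation is obtained from the truncated data as follows. Orthonormalize
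the words of degree $<k$, starting with $1$ and discarding dependent ones, to
get $e_1,\dots,e_t$. Form the matrices $A_i=\big(L(e_r^*X_ie_s)\big)_{r,s}$,
and diagonalize $Z=K(\uA)$. For $n=1$, formula \eqref{eq:chr} becomes
$L(p)=\sum_xp(x)/K(x)$, where $x$ runs over the eigenvalues of $A_1$. This is
Gaussian quadrature.

\begin{example}
Consider the univariate sequence $y=(1,c,1,c,1)$ with $c=1-\sqrt2$ from
\cite[Example 3.4]{BK}. It is flat of rank $2$, and $[X^2]=[1]$, so $A_1$ has
eigenvalues $\pm1$. We get
\[
e_2=\frac{X-c}{\sqrt{1-c^2}},\qquad
K(\pm1)=1+\frac{(1\mp c)^2}{1-c^2}=\frac2{1\pm c}.
\]
The weights at $1$ and $-1$ are therefore $1-\frac{\sqrt2}2$ and
$\frac{\sqrt2}2$.
\end{example}

\begin{example}\label{ex:pauli}
In two variables $X,Y$, let
\[
y_w=\lambda\Tr w(S,T)+(1-\lambda)\,w(0,0),\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
T=\begin{pmatrix}0&1\\1&0\end{pmatrix},
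\]
where $0<\lambda<1$. Evaluation at $(S,T)$ and $(0,0)$ identifies $E$ with
$\R^{2\times2}\oplus\R$. An orthonormal basis is given by
\[
1,\quad\frac{X^2-\lambda}{\sqrt{\lambda(1-\lambda)}},\quad
\frac X{\sqrt\lambda},\quad\frac Y{\sqrt\lambda},\quad\frac{XY}{\sqrt\lambda},
\]
and $Z$ acts on the two summands as $4/\lambda$ and $1/(1-\lambda)$. For
$\lambda\ne\frac45$, formula \eqref{eq:chr} has blocks of sizes $4$ and $1$,
with weights $\lambda$ and $1-\lambda$. For $\lambda=\frac45$ we have $Z=5I$,
and there is a single block of size $5$.
\end{example}

\begin{remark}
As Example~\ref{ex:pauli} shows, the tuples $\uA^{(j)}$ need not be
irreducible. If irreducible tuples are wanted, split each $E_j$ orthogonally
into minimal $\uA$-invariant subspaces, which is possible because the $A_i$
are self-adjoint. A piece of dimension $s$ then enters \eqref{eq:chr} with
weight $s/\kappa_j$.
\end{remark}

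\end{document}
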